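# A short proof that unipotent crystals induce geometric crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Kazhdan proved that every unipotent crystal induces a geometric crystal. The substance of their theorem is the Verma relations, which they obtained by reduction to rank two, a computation with minors, and folding. We give a proof with no case distinctions. It rests on one identity in $SL_2$ and the comparison of a single matrix entry. It also yields a formula for the operators $e_w$ that involves no reduced word.

## 1. Introduction

The central theorem of [BK], Theorem 3.8, says that the operators
$$e_i^c(z)=x_i\!\left(\frac{c-1}{\varphi_i(z)}\right)\cdot z$$
on a unipotent crystal form a geometric crystal. The crystal on the flag variety [BK, Theorem 2.5] is a special case, and the Weyl group actions on unipotent crystals depend on it. The difficulty lies in the Verma relations. In type $G_2$, for example, one must show that
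$$e_i^{c}\,e_j^{c^3d}\,e_i^{c^2d}\,e_j^{c^3d^2}\,e_i^{cd}\,e_j^{d}
=e_j^{d}\,e_i^{cd}\,e_j^{c^3d^2}\,e_i^{c^2d}\,e_j^{c^3d}\,e_i^{c}.$$

### Previous work

The proof in [BK, §5.2] has four parts:

1. It reduces the theorem to identities of types $A_1\times A_1$, $A_2$, $B_2$ and $G_2$.
2. It reduces to the crystal $X=G$ by a universality lemma.
3. It verifies the $A_2$ identity using minors in $GL_3$, two auxiliary functions, and the explicit refactorization of $x_i(a_1)x_j(a_2)x_i(a_3)$.
4. It obtains $B_2$ and $G_2$ by embedding $G$ in a simply laced group.

I know of no simpler proof in the literature. Nakashima's Kac–Moody version [N], the lecture notes [BK2], Chhaibi's thesis [C, Proposition 4.1.25] and Lam's survey [L, §3] all refer to [BK] for these relations.

### What is new

The theorem is due to Berenstein and Kazhdan. The contribution here is a new proof of it in full generality, which uses none of the four parts above and no result of [BK].

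The structure map of a unipotent crystal has the form $f(z)=n(z)\gamma(z)\in U^-T$. We discard $\gamma(z)$ and use the free parameter $t$ of the Verma relations instead:
$$M(t,z)=n(z)\,t^{-1}.$$
The proof then consists of two observations.

* The operator attached to a word for $w$ moves $z$ by some $u\in U$. The same $u$ conjugates $M(t,z)$ to a lower triangular matrix with diagonal $w(t)^{-1}$.
* For generic $t$, at most one element of $U$ does this.

So $u$ depends only on $w$, and not on the word.

### Credit for related ideas

Berenstein and Kazhdan observe in [BK, §3.6] that the Weyl group acts on $B^-$ by conjugation with elements of $U$. They note that, for regular semisimple $b$, the conjugating element is determined by $b$ and $w(b)$. That argument relies on Theorem 3.8 to know that $w(b)$ is well defined. Lemma 3 below needs only the *diagonal* of the target, which is known in advance, and this allows the logic to be reversed. They also mention the connection with Grothendieck's simultaneous resolution.

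The general strategy of explaining Coxeter relations by an intrinsic description of the generators is familiar. Noumi and Yamada [NY] prove additive analogues of the Verma relations by rank-two computations and interpret them through the Gauss decomposition. Goncharov and Shen [GS] obtain Weyl group relations for certain cluster transformations by identifying them with a geometric action on framed local systems.

## 2. Definitions and statement

Let $G$ be a split connected reductive group over a field $k$; in [BK], $k=\mathbb Q$. Points are taken over an algebraic closure. Let $B=TU$ and $B^-=U^-T$ be opposite Borel subgroups, so that $B^-\cap U=\{1\}$. For $i\in I$, let $\alpha_i$, $\alpha_i^\vee$ and $s_i\in W$ be the simple roots, coroots and reflections. Let $x_i:\mathbb G_a\to U$ and $y_i:\mathbb G_a\to U^-$ be the simple root subgroups, parametrized through a homomorphism $SL_2\to G$.

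We use three textbook facts; see [J, Chapter II.1].

**(F1)** We have $t\,x_i(a)\,t^{-1}=x_i(\alpha_i(t)a)$ and $s_i(t)=t\,\alpha_i^\vee(\alpha_i(t))^{-1}$ for $t\in T$. Multiplication of $2\times2$ matrices gives
$$x_i(a)\,y_i(p)=y_i(p/c)\,\alpha_i^\vee(c)\,x_i(a/c)\qquad\text{if } c=1+ap\neq0 .$$

**(F2)** We have $U^-=R_i\rtimes y_i(\mathbb G_a)$, where $R_i$ is the unipotent radical of the parabolic subgroup generated by $B^-$ and $x_i(\mathbb G_a)$. In particular, $x_i(a)$ normalizes $R_i$. Define $\chi_i:U^-\to\mathbb G_a$ by $\chi_i(r\,y_i(p))=p$ for $r\in R_i$.

**(F3)** Let $v$ be a weight vector in a representation of $G$. If $u\in U$, then $uv-v$ is a sum of vectors of strictly higher weight. If $u\in U^-$, it is a sum of vectors of strictly lower weight.

A rational action of a group $H$ on a variety $X$ is *unital* if it is regular along $\{1\}\times X$, with $1\cdot z=z$. A *unipotent crystal* is an irreducible variety $X$ with a unital rational $U$-action and a rational map $f:X\dashrightarrow B^-$ that is equivariant as a map to $G/U$. Thus
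$$u\cdot(v\cdot z)=(uv)\cdot z,\qquad f(u\cdot z)\,U=u\,f(z)\,U \tag{1}$$
as identities of rational maps. Write
$$f(z)=n(z)\gamma(z),\qquad n(z)\in U^-,\quad\gamma(z)\in T.$$
Put $\varphi_i=\chi_i\circ n$ and $J=\{i\in I:\varphi_i\not\equiv0\}$. For $i\in J$, define
$$e_i^c(z)=x_i\!\left(\frac{c-1}{\varphi_i(z)}\right)\cdot z .$$
For a word $\mathbf i=(i_1,\dots,i_l)$ in $J$ and $t\in T$, put $w_{\mathbf i}=s_{i_1}\cdots s_{i_l}$ and
$$e_{\mathbf i}^t=e_{i_1}^{\beta_1(t)}\circ\cdots\circ e_{i_l}^{\beta_l(t)},\qquad \beta_r=s_{i_l}\cdots s_{i_{r+1}}(\alpha_{i_r}).$$
Equivalently, the empty word gives the identity, and
$$e_{(i,\mathbf j)}^t=e_i^{\alpha_i(w_{\mathbf j}(t))}\circ e_{\mathbf j}^t . \tag{2}$$

As in [BK], varieties are considered up to birational isomorphism. We therefore shrink $X$ so that $f$ is regular and the functions $\varphi_i$, $i\in J$, have no zeros. The $U$-action remains unital.

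**Theorem** ([BK, Theorem 3.8]). *Let $(X,f)$ be any unipotent crystal.*

(a) *For each $i\in J$, the map $e_i$ is a unital rational action of $\mathbb G_m$, and $\gamma(e_i^c(z))=\alpha_i^\vee(c)\gamma(z)$.*

(b) *If $\mathbf i$ and $\mathbf i'$ are words in $J$ with $w_{\mathbf i}=w_{\mathbf i'}$, then $e_{\mathbf i}=e_{\mathbf i'}$ as rational maps $T\times X\dashrightarrow X$.*

Statement (a), together with (b) for reduced words, is exactly the definition of a geometric crystal for the Levi subgroup $L_J$ [BK, §2.2]. We do not assume that $f$ or $\gamma$ is dominant, or that $J=I$.

**Domains of definition.** Our maps depend on $z\in X$ and on a parameter in a connected group $H$, which is $T$ or a power of $U$ or $\mathbb G_m$. We say that a statement holds *near the identity* if it holds on a Zariski neighbourhood of $\{1\}\times X$ in $H\times X$. Such a neighbourhood is dense.

The identities (1) hold near the identity, since both sides are regular there. Every substitution made in Lemmas 1 and 2 is regular near the identity and sends $(1,z)$ to $(1,z)$. Hence all the compositions are defined, and (1) applies to them, near the identity.

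## 3. The proof

**Lemma 1.** *Let $i\in J$, $a=(c-1)/\varphi_i(z)$ and $z'=e_i^c(z)=x_i(a)\cdot z$. Near the identity,*
$$x_i(a)\,n(z)=n(z')\,\alpha_i^\vee(c)\,x_i(a/c), \tag{3}$$
$$\gamma(z')=\alpha_i^\vee(c)\gamma(z),\qquad \varphi_i(z')=\varphi_i(z)/c. \tag{4}$$

*Proof.* Put $p=\varphi_i(z)$, so that $c=1+ap$ and $n(z)=r\,y_i(p)$ with $r\in R_i$. By (F1),
$$x_i(a)\,n(z)=n'\,\alpha_i^\vee(c)\,x_i(a/c),\qquad\text{where } n'=x_i(a)\,r\,x_i(a)^{-1}\,y_i(p/c).$$
By (F2), $n'\in U^-$ and $\chi_i(n')=p/c$. Multiply on the right by $\gamma(z)$, which normalizes $U$, and use (1):
$$f(z')\,U=x_i(a)f(z)\,U=n'\,\alpha_i^\vee(c)\gamma(z)\,U.$$
Since $B^-\cap U=\{1\}$, we get $n(z')=n'$ and $\gamma(z')=\alpha_i^\vee(c)\gamma(z)$. ∎

Now put $M(t,z)=n(z)\,t^{-1}$.

**Lemma 2.** *For every word $\mathbf i$ in $J$ there is a map $u_{\mathbf i}:T\times X\dashrightarrow U$, regular near the identity and with $u_{\mathbf i}(1,z)=1$, such that near the identity*
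$$e_{\mathbf i}^t(z)=u_{\mathbf i}\cdot z,\qquad u_{\mathbf i}\,M(t,z)\,u_{\mathbf i}^{-1}=M\bigl(w_{\mathbf i}(t),\,e_{\mathbf i}^t(z)\bigr). \tag{5}$$

*Proof.* For the empty word, take $u_{\mathbf i}=1$. For a single letter $i$, take $c=\alpha_i(t)$ in Lemma 1 and put $u_{(i)}=x_i(a)$. By (F1),
$$x_i(a/c)\,t^{-1}=t^{-1}x_i(a),\qquad \alpha_i^\vee(c)\,t^{-1}=s_i(t)^{-1}.$$
So multiplying (3) on the right by $t^{-1}$ gives
$$x_i(a)\,M(t,z)=M(s_i(t),z')\,x_i(a),$$
which is (5). For longer words, put
$$u_{(i,\mathbf j)}(t,z)=u_{(i)}\bigl(w_{\mathbf j}(t),e_{\mathbf j}^t(z)\bigr)\;u_{\mathbf j}(t,z).$$
Then (5) follows by induction from (1), (2) and the one-letter case. ∎

Fix a faithful representation $G\subset GL_N$ with a basis of weight vectors. Order their weights $\mu_1,\dots,\mu_N$ so that higher weights come first. By (F3), $U$ is upper unitriangular and $U^-$ is lower unitriangular. Moreover, an off-diagonal entry $u_{pq}$ of $u\in U$ can be nonzero only if $\mu_p\ne\mu_q$.

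Call $h\in T$ *generic* if $\mu_p(h)\neq\mu_q(h)$ whenever $\mu_p\ne\mu_q$. The generic elements form a dense open subset of $T$, stable under $W$ and under inversion.

**Lemma 3.** *Let $h\in T$ be generic and let $b,b'\in U^-h$. If $u\in U$ satisfies $ub=b'u$, then $u=1$.*

*Proof.* Suppose that $u\ne1$, and choose a nonzero entry $u_{pq}$ with $q-p>0$ as large as possible. Then $u$ has only zeros to the right of this entry and above it. The matrices $b$ and $b'$ are lower triangular with diagonal $h$, so
$$(ub)_{pq}=u_{pq}\,\mu_q(h),\qquad (b'u)_{pq}=\mu_p(h)\,u_{pq}.$$
Hence $\mu_p(h)=\mu_q(h)$, although $\mu_p\ne\mu_q$. This contradicts genericity. ∎

**Proof of the Theorem.** (a) The map $e_i$ is regular near the identity, and $e_i^1(z)=z$. The formula for $\gamma$ is in (4). With $p=\varphi_i(z)$, equations (4) and (1) give
$$e_i^d(e_i^c(z))=x_i\!\left(\frac{(d-1)c}{p}+\frac{c-1}{p}\right)\cdot z=e_i^{dc}(z).$$

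(b) Let $w=w_{\mathbf i}=w_{\mathbf i'}$. Take $(t,z)$ in a dense open set on which $t$ is generic and (5) holds for both words. By (5), both
$$b=u_{\mathbf i}\,M(t,z)\,u_{\mathbf i}^{-1}\qquad\text{and}\qquad b'=u_{\mathbf i'}\,M(t,z)\,u_{\mathbf i'}^{-1}$$
lie in $U^-w(t)^{-1}$. The element $u_{\mathbf i'}u_{\mathbf i}^{-1}\in U$ conjugates $b$ to $b'$, so it equals $1$ by Lemma 3. Therefore
$$e_{\mathbf i}^t(z)=u_{\mathbf i}\cdot z=u_{\mathbf i'}\cdot z=e_{\mathbf i'}^t(z).\qquad ∎$$

## 4. A formula for $e_w$

This section is not needed for the Theorem. For $w$ in the subgroup $W_J$ generated by the $s_j$, $j\in J$, let $e_w$ be the common value of the maps $e_{\mathbf i}$ with $w_{\mathbf i}=w$. For $g=bu$ with $b\in B^-$ and $u\in U$, write $[g]_+=u$.

**Proposition.** *For generic $t\in T$ and any $z\in X$, there is a unique $m=m(t,z)\in U^-$ with $m\,M(t,z)\,m^{-1}=t^{-1}$. Let $\dot w\in N_G(T)$ represent $w\in W_J$. On a dense open subset of $T\times X$, we have $\dot w\,m\in B^-U$ and*
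$$e_w^t(z)=[\,\dot w\,m(t,z)\,]_+\cdot z .$$

*Proof.* Let $h\in T$ be generic. An element of $G$ that commutes with $h$ preserves every weight space of the faithful representation. It therefore centralizes $T$, and so lies in $T$.

Consequently the $U^-$-conjugacy class of $h$, which is contained in $U^-h$, has dimension $\dim U^-$. Orbits of a unipotent group on an affine variety are closed [B, Proposition 4.10], so this class is all of $U^-h$. Taking $h=t^{-1}$ gives the existence of $m$. Uniqueness follows from $T\cap U^-=\{1\}$.

Now let $u=u_{\mathbf i}(t,z)$, where $w_{\mathbf i}=w$. By (5) and the preceding paragraph, there is $m'\in U^-$ such that $m'u$ conjugates $M(t,z)$ to $w(t)^{-1}$. The element $\dot w\,m$ does the same. Since the centralizer of $w(t)^{-1}$ is $T$, we obtain
$$\dot w\,m\in T\,m'u\subset B^-u.$$
Thus $u=[\dot w\,m]_+$, and (5) finishes the proof. ∎

So a single diagonalization of $n(z)t^{-1}$, followed by one Gauss decomposition for each $w$, computes all the operators $e_w^t$ at $z$.
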